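\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of invertibility for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\geq3$. A theorem of Huang states that the adjacency matrix $A$ of a random $d$-regular graph on $n$ vertices, directed or not, satisfies
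\[
\bP(\det A=0)\leq n^{-\fd}
\]
for some $\fd>0$ and all large $n$. We give a short proof, which treats the two models together and yields a larger exponent than the original one. Over $\bF_p$, a duality identity reduces the expected size of the kernel to a count of sparse null vectors. The remainder is controlled by Cauchy's coefficient bound, and no local limit theorem is needed.
\end{abstract}

\section{Introduction}

The invertibility of discrete random matrices has been studied since Koml\'os \cite{Kom} showed that a matrix of independent Bernoulli entries is rarely singular. For uniform signs, Kahn, Koml\'os and Szemer\'edi \cite{KKS} obtained an exponential bound, and Tikhomirov \cite{Tik} found the sharp rate $(1/2+o(1))^n$. The first result for symmetric matrices is due to Costello, Tao and Vu \cite{CTV}.

For a random $d$-regular graph, the degree constraints couple all entries of the adjacency matrix. When $d$ grows with $n$, invertibility was obtained in various ranges by Cook \cite{Cook} and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} for directed graphs, and by Landon, Sosoe and Yau \cite{LSY} for undirected graphs. The case of fixed $d\geq 3$ was raised by Vu \cite{Vu} and Frieze \cite{Fri}. Huang \cite{Hu0,Hu} settled it in both models, with a polynomial bound, by computing the expected number of null vectors over $\bF_p$. M\'esz\'aros \cite{Mes} proved a mixing theorem over finite abelian groups and deduced a bound $o(1)$, for even $n$ in the undirected case. Nguyen and Wood \cite{NW} gave another deduction from that theorem, which is also an input to the recent work of He and Huang \cite{HH} on shifted matrices. Nguyen and Pan \cite{NP} refined Huang's method to reach $n^{-1/3+o(1)}$ for directed graphs.

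These arguments for fixed $d$ rest on sharp asymptotics for $\bP(A\bv=\bm0)$ when the entries of $\bv$ are nearly equidistributed, and on a separate analysis of the other vectors. In \cite{Hu} this takes a local central limit theorem in growing dimension, a Gaussian sum over a lattice and a study of a large deviation rate function. Each step is then redone, in a harder form, for undirected graphs.

We keep Huang's reduction to a first moment over $\bF_p$, but we evaluate no probability asymptotically. The starting point is the identity
\[
|\ker A|=p^{-n}\sum_{\bu,\bv\in\bF_p^n}e^{2\pi \mathrm i\,\bu^tA\bv/p},
\]
in which the vector $\bv$ and the frequency $\bu$ play the same role. The terms with $\bv$ nearly constant count the nearly constant null vectors of $A$. The terms with $\bu$ nearly constant, which replace the local limit theorem, count those of $A^t$. Each count is $1+o(1)$ on average, since it comes essentially from the zero vector. For all other terms we can afford to lose a factor $n^{O(p^2)}$, and Cauchy's bound on two tori is enough.

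The individual tools are standard. Character expansions are basic in the study of random cokernels \cite{Wood}. Eberhard, Manners and Mrazovi\'c \cite{EMM} and Eberhard \cite{Eb} counted additive triples of bijections by isolating nearly constant characters and playing Parseval's identity against the orbit size of the others, and our estimate follows the same pattern. Proposition \ref{p:sparse} is a version of the stopping set count from coding theory \cite{RU}, and Proposition \ref{p:tori} uses the box norm inequality \cite{Gow}. What we add is the use of the symmetry between $\bu$ and $\bv$ to obtain the main term, together with a single bound on the remainder that serves both models.

\subsection{Main results}

We work in the configuration model \cite{Bol}, as in \cite{Hu}. Put $N=dn$, and give each vertex $k\in\{1,\dots,n\}$ a fiber $F_k$ of $d$ points.
\begin{enumerate}
\item (Directed) Let $\cP$ be a uniform permutation of the $N$ points. Each point $y$ is the head of one edge, whose tail $\cP^{-1}(y)$ we call the \emph{partner} of $y$.
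\item (Undirected) For $N$ even, let $\cP$ be a uniform pairing of the $N$ points. Each pair is an edge, and its two points are \emph{partners} of each other.
\end{enumerate}
In both cases $A_{k\ell}$ is the number of points of $F_\ell$ whose partner lies in $F_k$, so an undirected loop counts twice. All row and column sums of $A$ equal $d$, and $A^t$ has the same law as $A$. We set
\[
\kappa=\frac1d+\frac1{d-2},\qquad
\rho=\begin{cases}1/(3+\kappa)&\text{in the directed model,}\\ 1/(4+\kappa)&\text{in the undirected model.}\end{cases}
\]
Throughout, $d\geq3$ is fixed, $n\to\infty$, and error terms are uniform in $p$.

\begin{theorem}\label{t:count}
There is $c=c(d)>0$ such that, for primes $p\nmid d$ with $p\leq c(n/\ln n)^\rho$,
\[
\bE\,|\{\bv\in\bF_p^n\setminus\{\bm0\}:A\bv=\bm0\}|=
\begin{cases}1+o(1)&\text{in the directed model,}\\ 1+\bm1(p=2)+o(1)&\text{in the undirected model.}\end{cases}
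\]
\end{theorem}

A nontrivial kernel over $\bF_p$ has at least $p-1$ nonzero elements, so Markov's inequality gives the following.

\begin{theorem}\label{t:Fp}
In both models, for odd $p$ as in Theorem \ref{t:count},
\[
\bP(\text{$A$ is singular over $\bF_p$})\leq\frac{1+o(1)}{p-1}.
\]
\end{theorem}

If the integer $\det A$ vanishes, it vanishes modulo every prime. For large $n$, Bertrand's postulate supplies a prime $p>d$ between $\frac c2(n/\ln n)^\rho$ and $c(n/\ln n)^\rho$. This gives the main theorem.

\begin{theorem}\label{t:R}
In both models,
\[
\bP(\text{$A$ is singular over $\bR$})=O\big((\ln n/n)^{\rho}\big).
\]
In particular, for each $\fd<\rho$ this probability is at most $n^{-\fd}$ once $n$ is large.
\end{theorem}

\begin{remark}
The exponents in \cite{Hu}, both for the range of $p$ and for the singularity probability, are $\min\{1/4,(d-2)/(2d)\}$ for directed graphs and $\min\{1/8,(d-2)/(5d-6)\}$ for undirected graphs. Ours are larger for every $d$. For directed graphs $\rho=3/13$ when $d=3$ and $\rho\geq4/15$ when $d\geq4$. For undirected graphs $\rho\geq3/16$. Thus the three theorems above contain Theorems 1.1--1.3 of \cite{Hu}. The directed exponent of \cite{NP} remains better than ours.
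\end{remark}

\section{Character Sum Interpretation}

Let $p$ be a prime. From now on $\ker A$ is the kernel over $\bF_p$. For $a\in\bF_p$ and $\bu,\bv\in\bF_p^n$, define
\[
\chi(a)=e^{2\pi\mathrm i a/p},\qquad h(\bu,\bv)=\bE\,\chi(\bu^tA\bv).
\]
To treat the two models together, we attach to $(\bu,\bv)$ two probability vectors $\mu,\nu$ on a space $V$ with a nondegenerate bilinear form $\beta$. We write $m$ for the number of edges.
\begin{enumerate}
\item (Directed) Here $V=\bF_p$, $\beta(x,y)=xy$ and $m=N$. We let $\mu$ and $\nu$ be the empirical distributions of the entries of $\bu$ and of $\bv$.
\item (Undirected) Here $V=\bF_p^2$, $\beta((a,b),(a',b'))=ab'+a'b$ and $m=N/2$. We let $\mu=\nu$ be the empirical distribution of the pairs $(u_k,v_k)$.
\end{enumerate}
We call $(\mu,\nu)$ the \emph{type} of $(\bu,\bv)$. For complex vectors $z,w$ indexed by $V$, put
\[
Q(z,w)=\sum_{x,y\in V}\chi(\beta(x,y))z_xw_y.
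\]
We write $\binom N{N\mu}$ for the multinomial coefficient, and $[z^{N\mu}]$ for the coefficient of $\prod_xz_x^{N\mu_x}$.

\begin{proposition}\label{p:dual}
Let $\cS\subset\bF_p^n$, and let $\cR=(\cS\times\cS)\cup(\cS^c\times\cS^c)$. Then
\begin{equation}\label{e:dual}
\big|\,\bE|\ker A|-2\,\bE|\cS\cap\ker A|\,\big|\leq p^{-n}\sum_{(\bu,\bv)\in\cR}|h(\bu,\bv)|.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:coef}
In the directed and undirected models, respectively,
\begin{equation}\label{e:coef}
h(\bu,\bv)=\frac{[z^{N\mu}w^{N\nu}]\,Q(z,w)^m}{\binom N{N\mu}\binom N{N\nu}},
\qquad
h(\bu,\bv)=\frac{[z^{N\mu}]\,Q(z,z)^m}{\binom N{N\mu}}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:dual}]
By orthogonality of characters, and since $A^t$ has the law of $A$,
\begin{equation}\label{e:marg}
p^{-n}\sum_{\bu}h(\bu,\bv)=\bP(A\bv=\bm0),\qquad
p^{-n}\sum_{\bv}h(\bu,\bv)=\bP(A\bu=\bm0).
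\end{equation}
Therefore
\[
\bE|\ker A|-2\,\bE|\cS\cap\ker A|=p^{-n}\sum_{\bu,\bv}\big(1-\bm1_\cS(\bu)-\bm1_\cS(\bv)\big)h(\bu,\bv).
\]
The weight in this sum is $\pm1$ on $\cR$ and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coef}]
In the directed model, label the tails in $F_k$ by $u_k$ and the heads in $F_k$ by $v_k$. List the edges in uniformly random order. The tail labels $x_1\cdots x_m$ and the head labels $y_1\cdots y_m$ are then independent uniform words with letter counts $N\mu$ and $N\nu$.

In the undirected model, label the points of $F_k$ by $(u_k,v_k)$. List the edges in uniformly random order, each with a random orientation. The labels form a uniform word $x_1y_1\cdots x_my_m$ with letter counts $N\mu$.

In both cases $\bu^tA\bv=\sum_i\beta(x_i,y_i)$. The numerator in \eqref{e:coef} is the sum of $\chi(\sum_i\beta(x_i,y_i))$ over the words with these letter counts, and the denominator is their number.
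\end{proof}

We next bound $Q$ on two tori. Let $X,X',Y,Y'$ be independent, the first two with law $\mu$ and the last two with law $\nu$, and define
\[
\gamma=\gamma(\bu,\bv)=\bP\big(\beta(X-X',Y-Y')\neq0\big).
\]

\begin{proposition}\label{p:tori}
Suppose that $|z_x|=\mu_x^\theta$ and $|w_y|=\nu_y^\theta$ for all $x,y\in V$. Then
\[
|Q(z,w)|^m\leq p^{N/2}\quad\text{if }\theta=1/2,\qquad
|Q(z,w)|^m\leq e^{-\gamma N/p^2}\quad\text{if }\theta=1.
\]
\end{proposition}

\begin{proof}
The matrix $[\chi(\beta(x,y))]$ is $|V|^{1/2}$ times a unitary matrix. If $\theta=1/2$, then $z$ and $w$ are unit vectors, so $|Q|^m\leq|V|^{m/2}=p^{N/2}$.

If $\theta=1$, then $Q=\bE f(X)g(Y)\chi(\beta(X,Y))$ with $|f|=|g|=1$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|Q|^2&\leq\bE_Y\big|\bE_Xf(X)\chi(\beta(X,Y))\big|^2\leq\bE_{X,X'}\big|\bE_Y\chi(\beta(X-X',Y))\big|,\\
|Q|^4&\leq\bE_{X,X'}\big|\bE_Y\chi(\beta(X-X',Y))\big|^2=\bE\,\chi(\beta(X-X',Y-Y')).
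\end{align*}
For $a\neq0$ we have $\operatorname{Re}\chi(a)\leq1-2\sin^2(\pi/p)\leq1-8/p^2$. Hence $|Q|^4\leq e^{-8\gamma/p^2}$, and the claim follows from $m\geq N/2$.
\end{proof}

\section{Proof of Theorem \ref{t:count}}\label{s:proof}

Let $p\nmid d$, and let $\delta(\bv)$ be the least fraction of the entries of $\bv$ that must be changed to make $\bv$ constant. Define
\begin{equation}\label{e:eps}
K=e(8d+8)^{d/2},\qquad \eps=(2K)^{-2/(d-2)}p^{-\kappa}.
\end{equation}
With this choice $Kp^{1-1/d}\eps^{d/2-1}=1/2$ and $\eps\leq1/(8d+8)\leq1/32$. We split $\bF_p^n$ into two classes:
\begin{enumerate}
\item (Nearly constant) $\cS$ consists of the vectors with $\delta(\bv)\leq\eps$.
\item (Spread) $\cS^c$ consists of the vectors with $\delta(\bv)>\eps$.
\end{enumerate}
In the range of Theorem \ref{t:count} we have $\eps n\to\infty$, since $\kappa\rho<1$. So Proposition \ref{p:sparse} below gives $\bE|\cS\cap\ker A|=1+o(1)$, and Proposition \ref{p:rem} shows that the right side of \eqref{e:dual} is $o(1)$. Together they give $\bE|\ker A|=2+o(1)$, and removing the zero vector proves the theorem. The one exception is the undirected model with $p=2$. It is not needed for Theorems \ref{t:Fp} and \ref{t:R}, and is treated in Section \ref{s:two}.

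\subsection{Expansion estimate}

\begin{proposition}\label{p:sparse}
For every prime $p\nmid d$, we have $1\leq\bE|\cS\cap\ker A|\leq1+2/\sqrt{\eps n}$.
\end{proposition}

\begin{proof}
Suppose that $A\bv=\bm0$ and that $\bv$ equals $a$ outside a set $U$ of size at most $\eps n$. As $d|U|<n$, some row of $A$ vanishes on $U$. That row gives $da=0$, so $a=0$. It therefore suffices to count null vectors whose support $U$ has size $s$, with $1\leq s\leq\eps n$. Fix such a set $U$ and put $F_U=\bigcup_{k\in U}F_k$.

At most $p^{s-s/d}$ null vectors are supported in $U$. Indeed, let $r$ be the rank of the submatrix formed by the columns in $U$, and choose $r$ rows spanning its row space. Every column has sum $d\neq0$ in $\bF_p$, so it is nonzero in one of these rows. A row has at most $d$ nonzero entries, so $rd\geq s$.

If some null vector has support exactly $U$, then no fiber contains the partner of exactly one point of $F_U$. Call this event $E_U$. To estimate it, repeatedly pick a point of $F_U$ whose partner is unknown and reveal that partner. There are at most $ds$ steps. Call a step \emph{stale} if it lands in $F_U$, or in a fiber where an earlier step landed. The partner is uniform among at least $N-2ds\geq N/2$ points, and at most $d(s+ds)$ of them make the step stale. Given the past, a step is thus stale with probability at most $2(d+1)s/n\leq1$.

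A step landing outside $F_U$ accounts for one point of $F_U$, and on $E_U$ at least half of these steps are stale. A step landing in $F_U$ is stale and accounts for at most two points of $F_U$. Hence $E_U$ forces at least $ds/2$ stale steps. A union bound over their positions gives
\[
\bP(E_U)\leq2^{ds}\big(2(d+1)s/n\big)^{ds/2}=\big((8d+8)s/n\big)^{ds/2}.
\]
There are at most $(en/s)^s$ sets $U$ of size $s$. By \eqref{e:eps}, the expected number of nonzero vectors in $\cS\cap\ker A$ is at most
\[
\sum_{1\leq s\leq\eps n}\Big(Kp^{1-1/d}(s/n)^{d/2-1}\Big)^s
=\sum_{1\leq s\leq\eps n}2^{-s}\Big(\frac s{\eps n}\Big)^{(d/2-1)s}
\leq\sum_{s\geq1}2^{-s}\sqrt{\frac s{\eps n}}\leq\frac2{\sqrt{\eps n}}.\qedhere
\]
\end{proof}

\subsection{Oscillation estimate}

Let $q$ be the number of variables in \eqref{e:coef}, so that $q=2p$ in the directed model and $q=p^2$ in the undirected model.

\begin{proposition}\label{p:osc}
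For every prime $p$ and every $\gamma_0\geq0$,
\[
p^{-n}\sum_{(\bu,\bv):\ \gamma(\bu,\bv)\geq\gamma_0}|h(\bu,\bv)|\leq(N+1)^{2q}e^{-\gamma_0n/p^2}.
\]
\end{proposition}

\begin{proof}
Write $H(\mu)=-\sum_x\mu_x\ln\mu_x$. Whenever $M\mu$ has integer entries,
\begin{equation}\label{e:types}
(M+1)^{-|V|}e^{MH(\mu)}\leq\binom M{M\mu}\leq e^{MH(\mu)}.
\end{equation}
This is \cite[Theorem 11.1.3]{CT}: for $M$ independent samples from $\mu$, the count vector $M\mu$ has probability $\binom M{M\mu}e^{-MH(\mu)}$, and it is the likeliest of at most $(M+1)^{|V|}$ possibilities.

Fix a type. Put $H=H(\mu)+H(\nu)$ in the directed model and $H=H(\mu)$ in the undirected model. By \eqref{e:types}, at most $e^{nH}$ pairs $(\bu,\bv)$ have this type, and the denominator in \eqref{e:coef} is at least $(N+1)^{-q}e^{NH}$.

We bound the numerator by Cauchy's estimate on the torus $|z_x|=\mu_x^\theta$, $|w_y|=\nu_y^\theta$, with $w=z$ in the undirected model. Variables of radius zero do not occur in the monomial being extracted, and are set to zero. That monomial has modulus $e^{-\theta NH}$ on the torus, so
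\[
|h|\leq(N+1)^qe^{-(1-\theta)NH}\max|Q|^m.
\]
Proposition \ref{p:tori}, with $\theta=1/2$ and with $\theta=1$, now gives
\begin{equation}\label{e:two}
|h|\leq(N+1)^q(pe^{-H})^{N/2},\qquad |h|\leq(N+1)^qe^{-\gamma N/p^2}.
\end{equation}
Multiply the first bound raised to the power $2/d$ by the second raised to the power $1-2/d$. The result is
\[
p^{-n}e^{nH}|h|\leq(N+1)^qe^{-(d-2)\gamma n/p^2}.
\]
The left side bounds the total contribution of our type. There are at most $(N+1)^q$ types, and $d-2\geq1$.
\end{proof}

\begin{proposition}\label{p:rem}
Assume that the model is directed or that $p$ is odd. If $c=c(d)$ is small enough and $p\leq c(n/\ln n)^\rho$, then
\[
p^{-n}\sum_{(\bu,\bv)\in\cR}|h(\bu,\bv)|\leq p^{2-n/2}+(N+1)^{-q}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e:gamma}
\gamma(\bu,\bv)\geq\delta(\bu)\delta(\bv)/2.
\end{equation}
Two independently sampled entries of a vector $\bv$ differ with probability at least $\delta(\bv)$. In the directed model this gives $\gamma\geq\delta(\bu)\delta(\bv)$ at once.

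In the undirected model, $X-X'=(a,b)$ and $Y-Y'=(a',b')$ are independent with the same law, and $\bP(ab'\neq0)\geq\delta(\bu)\delta(\bv)$. If $ab'\neq0$ but $ab'+a'b=0$, then all four coordinates are nonzero and the slopes $b/a$ and $b'/a'$ are opposite. With $r_t=\bP(b=ta\neq0)$ for $t\in\bF_p\setminus\{0\}$, we obtain
\[
\delta(\bu)\delta(\bv)\leq\gamma+\sum_tr_tr_{-t}\leq\gamma+\sum_tr_t^2\leq2\gamma.
\]
The last step holds because equal slopes $t$ give $ab'+a'b=2taa'\neq0$. This proves \eqref{e:gamma}.

Every pair in $\cR$ satisfies either $\max\{\delta(\bu),\delta(\bv)\}\leq1/32$ or $\delta(\bu)\delta(\bv)\geq\eps/32$. Since $32e<2^7\leq p^7$,
\begin{equation}\label{e:few}
|\{\bv:\delta(\bv)\leq1/32\}|\leq p\binom n{\lfloor n/32\rfloor}p^{n/32}\leq p(32ep)^{n/32}\leq p^{1+n/4}.
\end{equation}
As $|h|\leq1$, pairs of the first kind contribute at most $p^{2-n/2}$. By \eqref{e:gamma} and Proposition \ref{p:osc}, pairs of the second kind contribute at most
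\[
(N+1)^{2q}\exp\big(-\eps n/(64p^2)\big).
\]
Finally, $qp^{2+\kappa}\leq2p^{1/\rho}\leq2c^{1/\rho}n/\ln n$ in both models. For small $c$, \eqref{e:eps} therefore gives $\eps n/(64p^2)\geq3q\ln(N+1)$.
\end{proof}

\section{Characteristic Two and Other Models}\label{s:two}

\begin{proof}[Proof of Theorem \ref{t:count} for undirected graphs and $p=2$]
Here $A$ is symmetric with even diagonal, so $\bv^tA\bv=0$ in $\bF_2$ and $h(\bu,\bv)=h(\bu+\bv,\bv)$. Together with \eqref{e:marg}, this yields
\[
\bE|\ker A|-3\,\bE|\cS\cap\ker A|=2^{-n}\sum_{\bu,\bv}\big(1-\bm1_\cS(\bu)-\bm1_\cS(\bv)-\bm1_\cS(\bu+\bv)\big)h(\bu,\bv).
\]
The weight has modulus at most $2$, and it vanishes when exactly one of $\bu,\bv,\bu+\bv$ lies in $\cS$. At most $3|\cS|^2$ pairs have two or more of them in $\cS$. These contribute $O(2^{-n/2})$ by \eqref{e:few}.

Suppose that none of the three lies in $\cS$. Let $r_1\geq r_2\geq r_3$ be the probabilities with which $X-X'$ takes the three nonzero values in $\bF_2^2$. Then $r_2+r_3$ is the probability that two sampled entries differ, for one of the vectors $\bu,\bv,\bu+\bv$, so $r_2+r_3>\eps$. Moreover, $\beta(x,y)\neq0$ whenever $x,y$ are distinct and nonzero. Thus
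\[
\gamma\geq2r_1(r_2+r_3)\geq(r_2+r_3)^2>\eps^2.
\]
As $\eps$ now depends only on $d$, Proposition \ref{p:osc} shows that these pairs contribute $o(1)$. By Proposition \ref{p:sparse}, $\bE|\ker A|=3+o(1)$.
\end{proof}

\begin{remark}
Theorem \ref{t:R} also holds for the other models mentioned in \cite{Hu}. A uniform simple regular graph or digraph is the configuration model conditioned on having no loops or multiple edges. This event has probability bounded below in terms of $d$ \cite{Bol,Jan}, so only the implied constant changes.

For a sum of $d$ independent uniform permutation or perfect matching matrices, colour the points of each fiber by $1,\dots,d$ and choose $\cP$ independently within each colour. In Proposition \ref{p:sparse}, a partner is then uniform among at least $n-2s\geq n/2$ points, at most $s+ds$ of which make the step stale. This gives the same bound. The function $h$ becomes the $d$-th power of its value in the configuration model of degree one, where the proof of \eqref{e:two} applies unchanged. So \eqref{e:two} holds with $(n+1)^{dq}$ in place of $(N+1)^q$, and the rest of the proof goes through with a smaller $c$.
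\end{remark}

\end{document}
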